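\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTc}{\mathcal{P}_{T^\perp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Simple Recovery Bounds, One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Cand\`es and Recht that about $2s\log n$ Gaussian or random sign measurements determine an $s$-sparse vector in $\R^n$ by $\ell_1$ minimization. We obtain their measurement counts and failure probabilities, with explicit constants for sign matrices. The main observation is that the norm of the least-squares dual multiplier bounds itself once we leave out one column at a time and average. As a result, the proof needs no smallest singular value estimate, covering net, Wishart distribution or Gaussian comparison inequality. The same method gives their low-rank theorem for oversampling factors $\beta\ge2$. For $\beta$ near $1$ we show that the failure probability stated in that theorem is too small, and we prove a corrected bound.
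\end{abstract}

{\bf Keywords.} $\ell_1$-norm minimization, nuclear-norm minimization, duality, leave-one-out, random sign matrices.

\section{Introduction}

Convex programming can reconstruct a sparse vector \cite{CRT,Donoho} or a low-rank matrix \cite{RFP} from far fewer linear measurements than it has entries. For Gaussian measurements the number required is known precisely, through Gordon's comparison inequality \cite{CRPW} and conic integral geometry \cite{ALMT}. Cand\`es and Recht \cite{CR} showed that one comes close to these answers by examining a single dual multiplier, the least-squares multiplier of Fuchs \cite{Fuchs}. Their approach also covers matrices of random signs.

The substance of that approach is a bound on the Euclidean norm of the multiplier. For Gaussian matrices, \cite{CR} uses the inverse Wishart distribution, a chi-squared tail bound and a tuned truncation level. For sign matrices it quotes a deviation inequality for the smallest singular value. Ayaz and Rauhut \cite{AR} obtain closely related results from the smallest singular value in both ensembles. For signs, this rests on a Johnson--Lindenstrauss inequality and a net of the sphere. In this note we show that it is enough to compare one column of the matrix with the span of the others.

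To state the results, let $\Phi$ be a linear map into $\R^m$ and consider the program
\begin{equation}\label{eq:primal}
\text{minimize } \|\bm x\|_{\cA}\quad\text{subject to}\quad \Phi\bm x=\Phi\bm x_0 .
\end{equation}
We say that recovery \emph{fails} unless $\bm x_0$ is its only solution. The map $\Phi$ is \emph{Gaussian} if the entries of $\sqrt m\,\Phi$ are independent standard normals, and \emph{binary} if they are independent uniform signs. Our main result is a new proof of \cite[Theorem 1.1]{CR}.

\begin{theorem}\label{thm:sparse}
Fix $\bm x_0\in\R^n$ with at most $s$ nonzero entries, where $1\le s\le n$. Take $\|\cdot\|_{\cA}=\|\cdot\|_1$ and $\beta>1$.
\begin{itemize}
\item If $\Phi$ is Gaussian and $m\ge 2\beta s\log n+s$, then recovery fails with probability at most $2n^{-f(\beta,s)}$, where
\[
f(\beta,s)=\left[\sqrt{\frac{\beta}{2s}+\beta-1}-\sqrt{\frac{\beta}{2s}}\,\right]^2 .
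\]
\item If $\Phi$ is binary, $\epsilon\in(0,1)$, $n\ge\exp(13/\epsilon^2)$ and $m\ge2\beta(1-\epsilon)^{-2}s\log n+s$, then recovery fails with probability at most $n^{1-\beta}+n^{-\beta\epsilon^2/8}$.
\end{itemize}
\end{theorem}

Thus the unspecified constants of \cite{CR} may be taken to be $c_0=13$ and $c_1=1/8$. Our second result is the counterpart for matrices.

\begin{theorem}\label{thm:rank}
Fix an $n_1\times n_2$ matrix $\bm X_0$ of rank $r\ge1$ and let $\|\cdot\|_{\cA}$ be the nuclear norm. Let $\beta>1$, $\kappa=\min(\beta-1,1)$ and $n=\max(n_1,n_2)$. If $\Phi$ is Gaussian and $m\ge\beta r(3n_1+3n_2-5r)$, then recovery fails with probability at most
\[
\frac2\kappa\exp\bigl(-\kappa(\beta-1)n/8\bigr).
\]
\end{theorem}

For $\beta\ge2$ this is exactly \cite[Theorem 1.2]{CR}. That theorem asserts the bound with $\kappa=1$ for every $\beta>1$. We do not obtain this for $1<\beta<2$, and Section~\ref{sec:discussion} shows that it is false for $1<\beta<19/18$.

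Besides the inequalities of Markov and Jensen, the proofs of both theorems use two moment generating functions. If $\bm a$ is a vector of independent standard normals or independent uniform signs, then
\begin{equation}\label{eq:mgf}
\E e^{\ip{\bm a}{\bm u}}\le e^{\|\bm u\|_2^2/2},\qquad\text{and}\qquad
\E e^{t\chi_k^2/2}=(1-t)^{-k/2}\quad(t<1).
\end{equation}
The first relation is an equality for normals, and follows from $\cosh t\le e^{t^2/2}$ for signs. It gives the usual tail bound $\P[|\ip{\bm a}{\bm u}|\ge t]\le2e^{-t^2/2}$ for unit vectors $\bm u$.

We keep from \cite{Fuchs,CR} the multiplier and the conditioning on the columns that define it. Our formula for the multiplier uses the dual basis familiar from the negative second moment identity \cite{TV}, and the chi-squared variable in Section~\ref{sec:gauss} appears in a footnote of \cite{CR}. Leave-one-out formulas like \eqref{eq:loo} are classical in regression. They are used in \cite{HMX,ASH} to study support vectors, together with eigenvalue bounds for the Gram matrix. The step we believe to be new is the averaging argument of Lemma~\ref{lem:sign}, which makes such eigenvalue bounds unnecessary. Other borrowed devices are credited where they occur.

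Section~\ref{sec:setup} constructs the multiplier, and Section~\ref{sec:bounds} proves the two theorems. Section~\ref{sec:discussion} discusses extensions and the low-rank exponent.

\section{Dual Multipliers and Dual Bases}\label{sec:setup}

Throughout, $A=\sqrt m\,\Phi$, which defines the same program \eqref{eq:primal}. We write $\|\cdot\|_{\cA}^*$ for the dual norm and $\PT$ for the orthogonal projection onto a subspace $T$.

\subsection{An Optimality Condition}

For both norms there are a subspace $T$ and a nonzero vector $\bm e\in T$ such that
\begin{equation}\label{eq:growth}
\|\bm x_0+\bm h\|_{\cA}\ge\|\bm x_0\|_{\cA}+\ip{\bm e}{\bm h}+\|\PTc\bm h\|_{\cA}\qquad\text{for all }\bm h .
\end{equation}
For the $\ell_1$ norm, let $T$ be spanned by $s$ coordinates that include the support of $\bm x_0$. On these coordinates let $\bm e$ be the sign of $\bm x_0$, with the sign of $0$ taken to be $1$. Then \eqref{eq:growth} holds entry by entry, and $\|\bm e\|_2^2=s$. The nuclear norm is treated in Section~\ref{sec:rank}. The following criterion is standard \cite{Fuchs,CR}.

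\begin{lemma}\label{lem:cert}
Assume \eqref{eq:growth}. If $A$ is injective on $T$ and some $\bm q\in\R^m$ satisfies $\PT A^*\bm q=\bm e$ and $\|\PTc A^*\bm q\|_{\cA}^*<1$, then recovery succeeds.
\end{lemma}

\begin{proof}
Let $A\bm h=0$ with $\bm h\ne0$. Then $\PTc\bm h\neq0$ by injectivity, so
\[
0=\ip{\bm q}{A\bm h}=\ip{\bm e}{\bm h}+\ip{\PTc A^*\bm q}{\PTc\bm h}<\ip{\bm e}{\bm h}+\|\PTc\bm h\|_{\cA}.
\]
By \eqref{eq:growth}, $\|\bm x_0+\bm h\|_{\cA}>\|\bm x_0\|_{\cA}$.
\end{proof}

\subsection{Constructing the Multiplier}\label{sec:gauss}

Let $d=\dim T$ and fix an orthonormal basis whose first $d$ vectors span $T$. In this basis, let $\bm a_1,\bm a_2,\dots$ be the columns of $A$ and $e_1,\dots,e_d$ the coordinates of $\bm e$. For $i\le d$, let $P_i$ be the orthogonal projection onto the span of $\{\bm a_l: l\le d,\ l\ne i\}$, and put $\bm v_i=\bm a_i-P_i\bm a_i$. The map $A$ is injective on $T$ exactly when all the $\bm v_i$ are nonzero. In that case we set
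\begin{equation}\label{eq:q}
\bm q=\sum_{i=1}^d e_i\,\frac{\bm v_i}{\|\bm v_i\|_2^2}.
\end{equation}
For $l\le d$, the inner product $\ip{\bm a_l}{\bm v_i}$ is $\|\bm v_i\|_2^2$ if $l=i$ and zero otherwise. Hence $\ip{\bm a_l}{\bm q}=e_l$, that is, $\PT A^*\bm q=\bm e$. The coordinates of $\PTc A^*\bm q$ are $\ip{\bm a_j}{\bm q}$ for $j>d$, and $\bm q$ depends only on $\bm a_1,\dots,\bm a_d$.

A Gaussian map is Gaussian in every orthonormal basis, so for such a map we can reduce \eqref{eq:q} to one term.

\begin{proposition}\label{prop:gauss}
Assume \eqref{eq:growth}, and let $\Phi$ be Gaussian with $m\ge d$. Suppose that a standard Gaussian vector $\bm g$ in $T^\perp$ satisfies $\P[\|\bm g\|_{\cA}^*\ge t]\le Ce^{-\mu t^2/2}$ for all $t>0$, where $\mu>0$. Then recovery fails with probability at most
\[
C\bigl(1+\mu/\|\bm e\|_2^2\bigr)^{-(m-d+1)/2}.
\]
\end{proposition}

\begin{proof}
Take $\bm e/\|\bm e\|_2$ as the first basis vector. Almost surely $A$ is injective on $T$, and $\|\bm q\|_2=\|\bm e\|_2/\|\bm v_1\|_2$. Given $\bm a_1,\dots,\bm a_d$, the vector $\PTc A^*\bm q$ has the law of $\|\bm q\|_2\,\bm g$. By Lemma~\ref{lem:cert}, the conditional probability of failure is at most $C\exp(-\mu\|\bm v_1\|_2^2/(2\|\bm e\|_2^2))$. Now $\bm v_1$ is the projection of $\bm a_1$ onto an independent subspace of dimension $m-d+1$, so $\|\bm v_1\|_2^2\sim\chi^2_{m-d+1}$. Take expectations using \eqref{eq:mgf}.
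\end{proof}

\section{Bounds}\label{sec:bounds}

\subsection{Sparse Vectors in the Gaussian Ensemble}

We use the union bound in Gallager's form \cite{Gallager}: for every $\theta\in(0,1]$,
\[
\P[\|\bm g\|_\infty\ge t]\le\min\bigl(1,2ne^{-t^2/2}\bigr)\le 2n^\theta e^{-\theta t^2/2}.
\]
Put $b=\sqrt{\beta/(2s)}$. Since $m-s+1\ge2\beta s\log n$ and $\log(1+x)\ge x-x^2/2$ for $x\ge0$, Proposition~\ref{prop:gauss} bounds the probability of failure by
\[
2n^\theta(1+\theta/s)^{-(m-s+1)/2}\le 2n^{-[(\beta-1)\theta-b^2\theta^2]}.
\]
Let $w=\sqrt{f(\beta,s)}$, so that $\beta-1=w(w+2b)$, and choose $\theta=w/(w+b)$. Then
\[
(\beta-1)\theta-b^2\theta^2=w^2(2-\theta)-w^2(1-\theta)^2=w^2\bigl(1+\theta(1-\theta)\bigr)\ge f(\beta,s).
\]
This proves the Gaussian half of Theorem~\ref{thm:sparse}.

\subsection{Sparse Vectors in the Binary Ensemble}

We now stay in the coordinate basis, ordered so that its first $s$ vectors span $T$. The columns are independent, $\|\bm a_i\|_2^2=m$, and $e_i=\pm1$. We can no longer reduce \eqref{eq:q} to one term, so we average over its terms.

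\begin{lemma}\label{lem:sign}
Let $\delta\in(0,1)$. Outside an event of probability at most $2e^{-\delta^2m/(2s)}+3^se^{-\delta m/4}$, all the $\bm v_i$ are nonzero and $\|\bm q\|_2\le(1-\delta)^{-1}\sqrt{s/m}$.
\end{lemma}

\begin{proof}
Suppose first that all the $\bm v_i$ are nonzero. We have $\ip{\bm v_i}{\bm q}=e_i-\ip{\bm a_i}{P_i\bm q}$, so pairing \eqref{eq:q} with $\bm q$ gives
\begin{equation}\label{eq:loo}
\|\bm q\|_2^2=\sum_{i=1}^s\frac{1-e_i\ip{\bm a_i}{P_i\bm q}}{\|\bm v_i\|_2^2}.
\end{equation}
The vector $P_i\bm q$ does not depend on $\bm a_i$. Indeed, it is the only vector in the span of the other $s-1$ columns whose inner product with each such column $\bm a_l$ is $e_l$. Let $\bm u_i$ be the unit vector in the direction so described, and set $\bm u_i=0$ if $s=1$ or those $s-1$ columns are linearly dependent. Then $\bm u_i$ is always defined and is independent of $\bm a_i$. Since $\|P_i\bm q\|_2\le\|\bm q\|_2$, identity \eqref{eq:loo} yields
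\begin{equation}\label{eq:self}
\|\bm q\|_2^2\le\frac{s\,(1+\gamma\|\bm q\|_2)}{\min_i\|\bm v_i\|_2^2},
\qquad\text{where }\gamma=\frac1s\sum_{i=1}^s|\ip{\bm a_i}{\bm u_i}|.
\end{equation}

The terms of $\gamma$ are dependent, but convexity suffices. By \eqref{eq:mgf}, for $t>0$,
\[
\E e^{t\gamma}\le\frac1s\sum_{i=1}^s\E e^{t|\ip{\bm a_i}{\bm u_i}|}\le2e^{t^2/2},
\qquad\text{so}\qquad\P[\gamma>t]\le2e^{-t^2/2}.
\]
For the denominator, $\|\bm v_i\|_2^2=m-\|P_i\bm a_i\|_2^2$, where $P_i$ is independent of $\bm a_i$ and has rank less than $s$. We linearize the square with an independent standard Gaussian vector $\bm g\in\R^m$, as in \cite{HKZ}. By \eqref{eq:mgf},
\[
\E e^{\|P_i\bm a_i\|_2^2/4}=\E e^{\ip{\bm a_i}{P_i\bm g}/\sqrt2}\le\E e^{\|P_i\bm g\|_2^2/4}\le2^{s/2}.
\]
Hence $\P[\min_i\|\bm v_i\|_2^2<(1-\delta)m]\le s2^{s/2}e^{-\delta m/4}\le3^se^{-\delta m/4}$.

Outside an event of the stated probability we therefore have $\gamma\le\delta\sqrt{m/s}$ and $\|\bm v_i\|_2^2\ge(1-\delta)m>0$ for all $i$. With $y=\|\bm q\|_2\sqrt{m/s}$, inequality \eqref{eq:self} then gives $(1-\delta)y^2\le1+\delta y$. This is $((1-\delta)y-1)(y+1)\le0$, so $y\le(1-\delta)^{-1}$.
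\end{proof}

Given $\bm a_1,\dots,\bm a_s$, the probability that $|\ip{\bm a_j}{\bm q}|\ge1$ for some $j>s$ is at most $2n\exp(-1/(2\|\bm q\|_2^2))$. By Lemmas~\ref{lem:cert} and~\ref{lem:sign}, recovery fails with probability at most
\begin{equation}\label{eq:three}
2ne^{-(1-\delta)^2m/(2s)}+2e^{-\delta^2m/(2s)}+\bigl(3e^{-\delta m/(4s)}\bigr)^s .
\end{equation}
Take $\delta=\epsilon/2$. The hypotheses give $m/(2s)\ge\beta(1-\epsilon)^{-2}\log n$ and $n^{\epsilon^2/8}\ge e^{13/8}>5$. As $(1-\delta)^2/(1-\epsilon)^2\ge1+\epsilon$, the first term is at most $2n^{1-\beta-\beta\epsilon}\le n^{1-\beta}$. The second is at most $2n^{-\beta\epsilon^2/4}$. In the third, the base is at most $3n^{-\beta\epsilon^2/4}<1$. So the last two terms add up to at most $5n^{-\beta\epsilon^2/4}\le n^{-\beta\epsilon^2/8}$. This completes the proof of Theorem~\ref{thm:sparse}.

\subsection{Low-Rank Matrices in the Gaussian Ensemble}\label{sec:rank}

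Here the dual norm is the spectral norm $\|\cdot\|$. Let $\bm X_0=\bm U\bm\Sigma\bm V^*$ be a reduced singular value decomposition, and set
\[
T^\perp=\{\bm W:\bm U^*\bm W=0,\ \bm W\bm V=0\},\qquad\bm e=\bm U\bm V^*,\qquad N=n_1+n_2-2r .
\]
Then $\|\bm e\|_2^2=r$ and $d=r(N+r)$. If $\PTc\bm H$ has reduced singular value decomposition $\bm U_1\bm\Sigma_1\bm V_1^*$, then $\bm U\bm V^*+\bm U_1\bm V_1^*$ has spectral norm one. Pairing it with $\bm X_0+\bm H$ proves \eqref{eq:growth}.

Up to rotations, a standard Gaussian element of $T^\perp$ is an $(n_1-r)\times(n_2-r)$ standard Gaussian matrix. We bound its norm by the bidiagonal reduction used by Silverstein \cite{Silverstein}.

\begin{lemma}\label{lem:norm}
Let $\bm G$ be a $p_1\times p_2$ standard Gaussian matrix and $N=p_1+p_2$. For $\lambda\in(0,1)$ and $t>0$,
\[
\P[\|\bm G\|\ge t]\le\lambda^{-1}(1-\lambda)^{-N/2}e^{-\lambda t^2/4}.
\]
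\end{lemma}

\begin{proof}
Assume $p_1\ge p_2$. By an orthogonal map on the left, send the first column to a multiple of the first coordinate vector. By an orthogonal map on the right that fixes the first column, do the same to the last $p_2-1$ entries of the first row. Each map is independent of the entries not yet processed, so these remain independent standard normals. Repeat on the lower right block.

The result is a bidiagonal matrix $\bm B$ with $\|\bm B\|=\|\bm G\|$. Only its first $p_2$ rows are nonzero. The squared length $R_i$ of row $i$ is chi-squared with $(p_1-i+1)+(p_2-i)\le N-2(i-1)$ degrees of freedom. Each column has at most two nonzero entries, so $\|\bm B^*\bm x\|_2^2\le2\sum_iR_ix_i^2$ and $\|\bm G\|^2\le2\max_iR_i$. By \eqref{eq:mgf},
\[
\P[\|\bm G\|\ge t]\le e^{-\lambda t^2/4}\sum_{i}\E e^{\lambda R_i/2}\le e^{-\lambda t^2/4}(1-\lambda)^{-N/2}\sum_{i\ge1}(1-\lambda)^{i-1}.\qedhere
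\]
\end{proof}

The hypothesis of Theorem~\ref{thm:rank} reads $m\ge\beta r(3N+r)$, so $m-d\ge2rN+3(\beta-1)rN$. We may assume $m<n_1n_2$, since otherwise $A$ is almost surely injective. Then $2rN\le m-d<\dim T^\perp\le N^2/4$. Hence $N>8r$ and $n\le N+r\le9N/8$.

Apply Proposition~\ref{prop:gauss} with $\mu=\lambda/2$, and use $(1+\lambda/(2r))^r\ge1+\lambda/2$. The probability of failure is at most
\[
\lambda^{-1}\bigl[(1-\lambda)(1+\lambda/2)^2\bigr]^{-N/2}(1+\lambda/2)^{-3(\beta-1)N/2}.
\]
Choose $\lambda=\kappa/2\le1/2$. The bracket equals $1-\frac34\lambda^2-\frac14\lambda^3\ge1-\frac78\lambda^2\ge e^{-\lambda^2}$, and $\log(1+\lambda/2)\ge\frac7{16}\lambda$. Since $\lambda\le(\beta-1)/2$, the bound is at most
\[
\lambda^{-1}\exp\Bigl(-\tfrac{13}{32}\lambda(\beta-1)N\Bigr)\le\lambda^{-1}\exp\Bigl(-\tfrac14\lambda(\beta-1)n\Bigr).
\]
This is Theorem~\ref{thm:rank}.

\section{Discussion}\label{sec:discussion}

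The binary argument never uses independence of the entries within a column. The bound \eqref{eq:three} holds whenever the columns of $A$ are independent, have length $\sqrt m$, and satisfy the first relation in \eqref{eq:mgf}. Like \cite{CR}, we obtain $\log n$ and not the sharper $\log(n/s)$ of \cite{CRPW}. We have not revisited the block-sparse results of \cite{CR}.

We finish by showing that the exponent in Theorem~\ref{thm:rank} has to be quadratic in $\beta-1$ near $\beta=1$. The argument quotes deeper results, and nothing above depends on it.

\begin{proposition}\label{prop:lower}
Fix $\beta>1$. Let $r=1$, $n_1=n_2=n$ and $m=\lceil\beta(6n-5)\rceil$, with $\Phi$ Gaussian. As $n\to\infty$, recovery fails with probability at least $\exp(-\frac94(\beta-1)^2n-o(n))$.
\end{proposition}

\begin{proof}
Use the basis from Proposition~\ref{prop:gauss}. If $\bm X_0$ solves \eqref{eq:primal}, then $A^*\bm p$ is a subgradient of the nuclear norm at $\bm X_0$ for some $\bm p\in\R^m$. This means that $\PT A^*\bm p=\bm e$ and $\|\PTc A^*\bm p\|\le1$. The first condition gives $\ip{\bm v_1}{\bm p}=1$, so $\|\bm p\|_2\ge1/\|\bm v_1\|_2$. Recovery therefore fails whenever
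\[
\|\bm v_1\|_2<Z:=\min_{\|\bm p\|_2=1}\Bigl\|\sum_{i=1}^mp_i\bm G_i\Bigr\|.
\]
Here the $\bm G_i$ are the restrictions of the rows of $A$ to $T^\perp$. They are independent $(n-1)\times(n-1)$ standard Gaussian matrices, independent of $\bm v_1$.

Let $\nu(\bm W)$ be the mean of the $\ell=\lceil\sqrt n\,\rceil$ largest singular values of $\bm W$. This is a norm, bounded by the spectral norm and by $\ell^{-1/2}$ times the Frobenius norm. Define $Z_\nu\le Z$ by using $\nu$ in place of the spectral norm. Gordon's inequality \cite{Gordon} states that for any norm $\nu$ bounded by $L$ times the Euclidean norm, $\E Z_\nu\ge\E\nu(\bm G_1)-L\sqrt m$. The empirical distribution of the singular values of $\bm G_1/\sqrt n$ converges in probability to a law with support $[0,2]$ \cite{MP}, so $\E\nu(\bm G_1)\ge(2-o(1))\sqrt n$. Also, $Z_\nu$ is a $1$-Lipschitz function of the Gaussian entries, so its variance is at most $1$. As $\sqrt{m/\ell}=O(n^{1/4})$, we get $Z^2\ge(4-o(1))n$ with probability at least $1/2$.

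Finally, $\|\bm v_1\|_2^2\sim\chi_k^2$ with $k=m-2n+2=4(1+y)n+O(1)$, where $y=\frac32(\beta-1)$. By Cram\'er's theorem, $\P[\chi_k^2<u_kk]=\exp(-\frac k2(u-1-\log u)+o(k))$ when $u_k\to u\in(0,1)$. Taking $u=1/(1+y)$, the probability of failure is at least
\[
\exp\bigl(-2n[(1+y)\log(1+y)-y]-o(n)\bigr)\ge\exp\bigl(-y^2n-o(n)\bigr).\qedhere
\]
\end{proof}

For $1<\beta<19/18$ and large $n$, this lower bound exceeds the value $2e^{-(\beta-1)n/8}$ stated in \cite[Theorem 1.2]{CR}. The correction concerns only the exponent. For every fixed $\beta>1$, the number of measurements proposed in \cite{CR} still gives a failure probability that is exponentially small in $n$.

\begin{thebibliography}{99}\small

\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference}, 3:224--294, 2014.

\bibitem{ASH} N.~Ardeshir, C.~Sanford, and D.~Hsu. Support vector machines and linear regression coincide with very high-dimensional features. arXiv:2105.14084, 2021.

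\bibitem{AR} U.~Ayaz and H.~Rauhut. Nonuniform sparse recovery with subgaussian matrices. \emph{Electron. Trans. Numer. Anal.}, 41:167--178, 2014. arXiv:1007.2354.

\bibitem{CR} E.~Cand\`es and B.~Recht. Simple bounds for recovering low-complexity models. \emph{Math. Program.}, 141:577--589, 2013. We refer to the February 2012 revision of arXiv:1106.1474.

\bibitem{CRT} E.~Cand\`es, J.~Romberg, and T.~Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. \emph{IEEE Trans. Inform. Theory}, 52:489--509, 2006.

\bibitem{CRPW} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.}, 12:805--849, 2012.

\bibitem{Donoho} D.~L. Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory}, 52:1289--1306, 2006.

\bibitem{Fuchs} J.-J. Fuchs. On sparse representations in arbitrary redundant bases. \emph{IEEE Trans. Inform. Theory}, 50:1341--1344, 2004.

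\bibitem{Gallager} R.~G. Gallager. A simple derivation of the coding theorem and some applications. \emph{IEEE Trans. Inform. Theory}, 11:3--18, 1965.

\bibitem{Gordon} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50:265--289, 1985.

\bibitem{HKZ} D.~Hsu, S.~M. Kakade, and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17, no.~52, 2012.

\bibitem{HMX} D.~Hsu, V.~Muthukumar, and J.~Xu. On the proliferation of support vectors in high dimensions. arXiv:2009.10670, 2020.

\bibitem{MP} V.~A. Marchenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.}, 1:457--483, 1967.

\bibitem{RFP} B.~Recht, M.~Fazel, and P.~A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. \emph{SIAM Rev.}, 52:471--501, 2010.

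\bibitem{Silverstein} J.~W. Silverstein. The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.}, 13:1364--1368, 1985.

\bibitem{TV} T.~Tao and V.~Vu, with an appendix by M.~Krishnapur. Random matrices: universality of ESDs and the circular law. \emph{Ann. Probab.}, 38:2023--2065, 2010.

\end{thebibliography}

\end{document}
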